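\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\begin{document}
\title{\Large\textbf{Two Families of Surfaces of General Type\\ with $\mathbf{K^2=7}$, $\mathbf{p_g=0}$ and No Involutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct two one-dimensional families of minimal surfaces of general type with $K^2=7$ and $p_g=0$ in which every surface has automorphism group $\Z/3\Z$. All these surfaces have ample canonical divisor and birational bicanonical morphism. We prove that the families are connected components of the moduli space, isomorphic to the complements of eight and of five points in $\PP^1$.
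\end{abstract}

\section{Introduction}
Among complex minimal surfaces of general type with $p_g=0$, those with $K^2=7$ have been especially hard to find. The first ones form the $4$-dimensional family of Inoue \cite{Inoue}. Chen \cite{Chen} found a $3$-dimensional family with ample canonical divisor and birational bicanonical morphism. Later Chen and Shin \cite{ChenShin} found a $2$-dimensional family, which contains a surface of Rito. All three families consist of $(\Z/2\Z)^2$-covers of rational surfaces. Further examples, due to Calabri and Stagnaro, are double covers of rational surfaces (cf.~\cite{CSZ}).

The classification results have accordingly concentrated on surfaces with an involution (cf.~\cite{LeeShin}, \cite{commuting}, \cite{CSZ} and \cite{Godeaux}). Chen, Shin and Zhang \cite{CSZ} observe that every example known to them has one.

We show here that there are whole connected components of the moduli space, of positive dimension, in which no surface has an involution. Put
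$$U:=\{\mu\in\C^* \mid \mu^3\ne1,\ \mu^4\ne1\}.$$
For every $\mu\in U$ we construct two smooth surfaces $S^1_\mu$ and $S^2_\mu$ with $K^2=7$, $p_g=0$ and ample canonical divisor (Theorem~\ref{thm:surfaces}). They are quotients of a surface in the product of four Fermat cubics by free actions of two groups of order $3^5$.

Every one of these surfaces has automorphism group $\Z/3\Z$ (Theorem~\ref{thm:aut}), and therefore its bicanonical morphism is birational. The fundamental groups of the two families are non-isomorphic crystallographic groups of rank $8$.

Each family is a connected component of the Gieseker moduli space. The first is isomorphic to $U$, and the second to the quotient of $U$ by $\mu\mapsto1/\mu$ (Theorem~\ref{thm:moduli}). So our surfaces are not deformation equivalent to any surface with an involution, and in particular not to any of the examples above.

The construction has two known ingredients. One is the hypersurface in a product of three Fermat cubics by which Chan and Coughlan \cite{CC} describe Kulikov's surfaces with $K^2=6$ \cite{Kulikov}. The other is the triple cover defined by a bilinear equation between a net of curves and a plane cubic, which is used for surfaces with $p_g=q=2$ in \cite{AC} and \cite{CS}. To control limits we use the Albanese map of an \'etale cover, as in \cite{BC} and \cite{CC}.

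\section{Certain hypersurfaces in a product of three Fermat cubics}
The index $j$ always runs through $\Z/3\Z$. Let $\omega=e^{2\pi \sqrt{-1}/3}$ and $R=\{1,\omega,\omega^2\}$. Consider the curves
$$E_j\colon\ x_j^3+y_j^3+z_j^3=0\qquad(j=0,1,2)$$
and their product $B=E_0\times E_1\times E_2$. Two coordinates of a point of $E_j$ never vanish together. Let $H_j$ be the pullback to $B$ of the class of a line, and let $D=H_0+H_1+H_2$.

Let $P\to B$ be the $\PP^2$-bundle of lines in $\bigoplus_j\OO_B(-H_j)$, and let $M$ be the class of $\OO_P(1)$. The fiber coordinates $e_j$ are sections of $M-H_j$ without common zeros. For $\nu\in\C^*$ put $\mu=\nu^3$, and define $W=W_\nu\subset P$ by
\begin{equation}\label{eq:W}
y_je_j+\nu x_{j+1}e_{j+1}=0\qquad(j=0,1,2).
\end{equation}
We need the following facts about $W$.
\begin{enumerate}
\item \emph{$W$ maps isomorphically onto the member of $|D|$ with equation}
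\begin{equation}\label{eq:hyp}
y_0y_1y_2+\mu x_0x_1x_2=0.
\end{equation}
Indeed, this is the determinant of the linear system \eqref{eq:W} in the $e_j$. The column of $e_j$ is nonzero and has a zero in row $j+1$. So the three columns are never all proportional, and the rank is at least $2$ everywhere. We identify $W$ with this hypersurface, which is the one of \cite{CC}.

\item \emph{$W$ is irreducible and normal, $K_W=D$ and $\chi(\OO_W)=27$. If $\mu^3\ne1$, then $W$ is smooth.}

At a point of $W$, the derivative of \eqref{eq:hyp} along $E_j$ vanishes only if $z_j=0$ or $y_{j+1}y_{j+2}=x_{j+1}x_{j+2}=0$. Suppose that at a singular point the second alternative holds for one $j$. Then $z_{j+1}z_{j+2}\ne0$, so it holds for all $j$. Thus two of the $x_j$ and two of the $y_j$ vanish, which is impossible. Hence $z_0=z_1=z_2=0$ at any singular point. There are finitely many such points, and at them $(y_j/x_j)^3=-1$, which forces $\mu^3=1$. The other assertions follow, since $D$ is ample and $D^3=162$.

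\item \emph{The sections $u_j:=x_je_j$ of $M|_W$ have no common zero. If $\mu^3\ne1$, neither have the sections $s_j:=z_je_j$.}

By \eqref{eq:W} we have $e_j\cdot(x_j,y_j,z_j)=(u_j,-\nu u_{j+1},s_j)$. So $e_j=0$ if and only if $u_j=u_{j+1}=0$, and the map $(u:s)\colon W\to\PP^5$ is an embedding where $e_0e_1e_2\ne0$. The equations of the $E_j$ give
\begin{gather}
s_j^3=\mu u_{j+1}^3-u_j^3,\label{eq:s}\\
(\mu^3-1)u_j^3=F_j(s):=s_j^3+\mu s_{j+1}^3+\mu^2s_{j+2}^3.\label{eq:u}
\end{gather}
This proves both assertions. For $\mu^3\ne1$ the $F_j$ define three distinct smooth cubics.

\item \emph{$W$ contains the unions of elliptic curves}
$$C=\bigcup\nolimits_j\{x_{j+1}=y_{j+2}=0\},\qquad C'=\bigcup\nolimits_j\{y_{j+1}=x_{j+2}=0\}.$$
\emph{The degree of $M$ is zero on each component of $C$ and positive on each component of $C'$.}

By \eqref{eq:W}, the set $\{x_{j+1}=y_{j+2}=0\}$ is the zero set of $e_j$. So $u\colon W\to\PP^2$ is constant on it. On $\{y_{j+1}=x_{j+2}=0\}$ we have $e_j\ne0$, and $u_{j+1}/u_j=-y_j/(\nu x_j)$ is constant on no component.

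\item \emph{On $W$ we have $D^2=162$, $DM=81$ and $M^2=27$.}

The points over a general $u\in\PP^2$ correspond to the $27$ solutions $s$ of \eqref{eq:s}. So $M^2=27$. By (4), $M(M-H_j)=0$, and thus $MH_j=27$.
\end{enumerate}

\section{Construction of the two families}
Take a fourth Fermat cubic $E\colon t_0^3+t_1^3+t_2^3=0$, with line class $H$, and put $A=B\times E$. Define $X=X_\nu\subset W_\nu\times E\subset A$ by
\begin{equation}\label{eq:X}
s_0t_0+s_1t_1+s_2t_2=0.
\end{equation}
For every $\nu\in\C^*$ this is a Cartier divisor of class $M+H$ on $W\times E$. So $X$ is Gorenstein, and $K_X=(D+M+H)|_X$. This divisor is ample, because $D+H$ is ample and $M$ is nef on $W$. By (5),
\begin{equation}\label{eq:invariants}
\begin{aligned}
K_X^2&=3\big((D+M)^2+2(D+M)M\big)=3(351+216)=7\cdot3^5,\\
\chi(\OO_X)&=3\chi(\OO_W(D+M))=3(27+54)=3^5.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:X}
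If $\mu\in U$, then $X$ is smooth and connected, and $\pi_1(X)\to\pi_1(A)$ is an isomorphism.
\end{proposition}
\begin{proof}
Assume that $(w,t)$ is a singular point of $X$. The derivative of \eqref{eq:X} along $E$ vanishes there. So the line with coefficients $s(w)$ is tangent to $E$ at $t$, and we may scale so that $s_j=t_j^2$. There are three cases, up to a cyclic shift of the indices.

If $u_0u_1u_2\ne0$ at $w$, then $s\colon W\to\PP^2$ is \'etale at $w$, by (3) and \eqref{eq:u}. So the derivative of \eqref{eq:X} along $W$ is nonzero, a contradiction.

If $u_0=u_1=0$, then $(s_0^3:s_1^3:s_2^3)=(0:\mu:-1)$. Thus $t_0=0$ and $s_1^3=t_1^6=t_2^6=s_2^3$. This gives $\mu=-1$, which is excluded.

If $u_0=0$ and $u_1u_2\ne0$, then near $w$ the surface $W$ is the cyclic cover $(\mu^3-1)u_0^3=F_0(s)$. The image of the differential of $s$ is the tangent line of the cubic $F_0=0$. So $(s_0^2,\mu s_1^2,\mu^2s_2^2)=c(t_0,t_1,t_2)$ for some $c\ne0$. Hence $t_j^3$ is $0$ or $c\mu^{-j}$, for $j=0,1,2$. Since $\sum t_j^3=0$, one of $1+\mu$, $1+\mu^2$ and $1+\mu+\mu^2$ vanishes. This is also excluded, so $X$ is smooth.

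For the rest we use the following case of the Lefschetz theorem in \cite[Part~II, \S1.1]{GM}. Let $\Phi\colon Y\to\PP^n$ be a morphism from a smooth connected projective threefold. Assume that its fibers have dimension at most $1$, and are finite outside a subset of $\PP^n$ of dimension at most $1$. Then the preimage of a general hyperplane is connected, and its inclusion in $Y$ induces an isomorphism on $\pi_1$.

Since $s$ is generically finite, this applies to $(s,t)\colon W\times E\to\PP^2\times\PP^2\subset\PP^8$. The smooth members of a linear system are isotopic. So $X$ is connected and $\pi_1(X)=\pi_1(W\times E)$. Finally $\pi_1(W)=\pi_1(B)$, as $W$ is a smooth ample divisor.
\end{proof}

We now define the groups. Let $(\alpha,\beta)\in R^3\times R^3$ act on $P\times E$ by
$$(x_j,\ y_j,\ z_j,\ e_j,\ t_j)\longmapsto(\alpha_jx_j,\ \alpha_{j+1}y_j,\ \beta_jz_j,\ e_j,\ \beta_j^{-1}t_j).$$
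It multiplies $u_j$ by $\alpha_j$ and $s_j$ by $\beta_j$. Let $\tau$ be the cyclic shift of all indices. The group $\tG=(R^3\times R^3)\rtimes\langle\tau\rangle$ preserves $W$ and $X$, and these formulas linearize $D$, $M$ and $H$. The kernel of the action on $A$ consists of the three elements $(\alpha,\beta)$ with six equal entries. So the image $\hG\subset\Aut(A)$ has order $3^6$. Here and below, automorphisms of an abelian variety need not fix the origin.

For $g=(\alpha,\beta)\tau^k$, put
$$a=\alpha_0\alpha_1\alpha_2,\qquad b=\beta_0\beta_1\beta_2.$$
Then $a$, $b$ and $\omega^k$ are characters of $\hG$. We obtain two normal subgroups of order $3^5$:
\begin{equation}\label{eq:groups}
G_1=\{g\in\hG\mid a=b\,\omega^k\},\qquad G_2=\{g\in\hG\mid ab=1\}.
\end{equation}

\begin{lemma}\label{le:fixed}
Let $\mu\in U$, and assume that $g\in\hG\setminus\{1\}$ fixes a point $(w,t)\in X$. If $k\ne0$, then $a=b\ne1$. If $k=0$, then exactly one of $a$ and $b$ equals $1$.
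\end{lemma}
\begin{proof}
The vector $(u,s)(w)$ is an eigenvector of $(\alpha,\beta)\tau^k$, say with eigenvalue $\lambda$. By (3), both $u(w)$ and $s(w)$ are nonzero.

Let $k\ne0$. The cube of $(\alpha,\beta)\tau^k$ multiplies $u$ by $a$ and $s$ by $b$. So $a=\lambda^3=b$. If $b=1$, the matrix acting on $t$ is a cyclic permutation matrix with entries in $R$, and its cube is the identity. Its eigenvectors then satisfy $t_0^3=t_1^3=t_2^3$, so they are not on $E$. Hence $b\ne1$.

Let $k=0$. Then $\lambda\in R$, and we may choose $(\alpha,\beta)$ so that $\lambda=1$. Thus $\alpha_j=1$ if $u_j\ne0$, and $\beta_j=1$ if $s_j\ne0$. The assertion is clear unless at least two of these six coordinates vanish. By \eqref{eq:s}, up to a cyclic shift there remain three cases:
$$\begin{array}{c|c|c|c}
&\text{vanishing coordinates}&(u_0^3,u_1^3,u_2^3)&(s_0^3,s_1^3,s_2^3)\\ \hline
\text{(i)}&s_0,\ s_1&(\mu^2,\mu,1)&(0,0,\mu^3-1)\\
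\text{(ii)}&s_0,\ u_2&(\mu,1,0)&(0,-1,\mu^2)\\
\text{(iii)}&s_0,\ u_0,\ u_1&(0,0,1)&(0,\mu,-1)
\end{array}$$

In case (i), \eqref{eq:X} gives $t_2=0$, so $t_0t_1\ne0$. Since $t$ is fixed, $\beta_0=\beta_1$. Thus $a=1$ and $b=\beta_0^2\ne1$.

In cases (ii) and (iii), suppose that $\beta_0\ne1$. Since $t$ is fixed, $t_0=0$. Then $t_1^3=-t_2^3$ and $s_1t_1=-s_2t_2$, so $s_1^3=s_2^3$. This means $\mu^2=-1$ or $\mu=-1$, which is excluded. So $\beta_0=1$ and $b=1$. In case (ii) we get $a=\alpha_2\ne1$. In case (iii), $g$ acts on $E_0$ by $\diag(\alpha_0,\alpha_1,1)\ne1$. If $a=\alpha_0\alpha_1$ were $1$, the three entries would be distinct, and there would be no fixed point on $E_0$.
\end{proof}

Let $V=V'\oplus V''$ be the tangent space of $A=B\times E$, on which $\hG$ acts through linear parts. A diagonal matrix with entries in $R$ multiplies the holomorphic $1$-form of the Fermat cubic by its determinant. So $(\alpha,\beta)$ acts by
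\begin{equation}\label{eq:linear}
\diag(\alpha_0\alpha_1\beta_0,\ \alpha_1\alpha_2\beta_1,\ \alpha_2\alpha_0\beta_2)\ \text{ on }V',\qquad b^{-1}\ \text{ on }V'',
\end{equation}
while $\tau$ permutes the axes of $V'$ and is trivial on $V''$. Both $G_i$ contain the element
$$\varepsilon=\big((1,1,1),(\omega,\omega,\omega)\big),$$
which acts by $\omega$ on $V'$ and trivially on $E$. Also $b$ is nontrivial on both $G_i$. It follows that
\begin{equation}\label{eq:rigid}
V^{G_i}=0\quad\text{and}\quad \mathrm{Hom}_{G_i}(\overline V,V)=0\qquad(i=1,2).
\end{equation}

The translation $t_j\mapsto\omega^jt_j$ of $E$ commutes with $\hG$ and carries $X_\nu$ to $X_{\omega\nu}$; to see this, replace $e_j$ by $\omega^{-j}e_j$. So the quotient
$$S^i_\mu:=X_\nu/G_i\qquad(i=1,2)$$
depends only on $\mu=\nu^3$.

\begin{theorem}\label{thm:surfaces}
For $\mu\in U$ and $i=1,2$, the surface $S=S^i_\mu$ is smooth, $K_S$ is ample, $K_S^2=7$ and $p_g(S)=q(S)=0$. In particular, $S$ is minimal and of general type.
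\end{theorem}
\begin{proof}
By Lemma~\ref{le:fixed} and \eqref{eq:groups}, $G_i$ acts freely on the smooth surface $X$. So $S$ is smooth and $K_S$ is ample. By \eqref{eq:invariants}, $K_S^2=7$ and $\chi(\OO_S)=1$. By Proposition~\ref{prop:X}, $H^0(X,\Omega^1_X)=V^*$. Hence $q(S)=0$ by \eqref{eq:rigid}, and then $p_g(S)=0$.
\end{proof}

\section{The automorphism group and the bicanonical map}
In this section $\mu\in U$. We begin with the fundamental group, which will allow us to extend isomorphisms of the surfaces to $A$.

Let $L_i$ be the image of $G_i$ in $GL(V')$, and let $L_i^0$ be its diagonal subgroup, of index $3$. By \eqref{eq:linear}, the product of the nonzero entries of the matrix of $g$ on $V'$ is $a^2b=b/a$. The elements with $\alpha=1$, $b=1$ and $k=0$ show that $L_i^0$ contains $R^3\cap SL_3$. Therefore
$$L_1^0=R^3\cap SL_3,\qquad L_2^0=R^3.$$
In both cases $V'$ is irreducible, and the eigenspaces of $L_i^0$ are the three axes.

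Moreover, \emph{$L_i^0$ is the only elementary abelian subgroup of index $3$ in $L_i$}. For $i=1$, every non-diagonal element has order $9$, because $b/a\ne1$. For $i=2$, a non-diagonal element commutes with no diagonal elements except scalars. So an abelian subgroup containing it has order at most $9$.

Let $T\subset\hG$ be the subgroup of translations. By \eqref{eq:linear} it has order $3$, and it is generated by the element with $\alpha_j=\omega^j$ and $\beta_j=\omega^{j+2}$. It lies in both $G_i$, and it acts nontrivially on each of the four factors of $A$. Write $A=V/\Lambda$ and $A/T=V/\Lambda_T$. Let $\Gamma_i$ be the group of all affine maps of $V$ which lift elements of $G_i$.

\begin{proposition}\label{prop:pi}
We have $\pi_1(S^i_\mu)\cong\Gamma_i$. The lattice $\Lambda_T\cong\Z^8$ is the unique maximal normal abelian subgroup of $\Gamma_i$, and
$$\Gamma_1/\Lambda_T\cong L_1\times\Z/3\Z,\qquad \Gamma_2/\Lambda_T\cong L_2.$$
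In particular, $\Gamma_1\not\cong\Gamma_2$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:X}, the preimage of $X$ in $V$ is the universal cover of $S^i_\mu$, and its deck group is $\Gamma_i$. This is a crystallographic group with translation subgroup $\Lambda_T$, so the second assertion is Bieberbach's theorem. The group $G_i/T$ has order $81$ and embeds in $L_i\times R$, while $|L_1|=27$ and $|L_2|=81$. This gives the two quotients. Their centers have orders $9$ and $3$.
\end{proof}

Let $\Delta\cong(\Z/3\Z)^2$ be the group of diagonal automorphisms of the Fermat cubic. We call an automorphism of $B$ \emph{monomial} if it is composed of a permutation of the factors, permutations of the coordinates within each factor, and an element of $\Delta^3$.

\begin{lemma}\label{le:normalizer}
Let $\phi\in\Aut(A/T)$ conjugate $G_i/T$ to $G_{i'}/T$. Then $\phi$ lifts to an automorphism $g=(g',g'')$ of $B\times E$ which conjugates $G_i$ to $G_{i'}$, and $g'$ is monomial. There are only finitely many such $g$.
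\end{lemma}
\begin{proof}
The linear part of $\phi$ preserves $V'$ and $V''$, since these are irreducible of different dimensions. It conjugates $L_i^0$ to $L_{i'}^0$, so it permutes the axes of $V'$. Since $T$ moves every factor, $\Lambda$ is the sum of the intersections of $\Lambda_T$ with the four axes. So $\Lambda$ is preserved, and $\phi$ lifts to $g=(g',g'')$, where $g'$ permutes the factors of $B$. As $T$ lies in both groups, $g$ conjugates $G_i$ to $G_{i'}$.

The elements of $G_i$ or $G_{i'}$ with $k=0$ induce the whole of $\Delta$ on each $E_j$. So the components of $g'$ normalize $\Delta$. The quotient $E_j\to E_j/\Delta=\PP^1$ has three branch points, and the permutations of the coordinates induce all their permutations. Hence the normalizer of $\Delta$ is generated by $\Delta$ and these permutations, and $g'$ is monomial.

Finally, $G_1$ and $G_2$ have the same image in $\Aut(E)$. The points of $E$ with nontrivial stabilizer in this image form a finite nonempty set, and $g''$ preserves it. This leaves finitely many possibilities for $g''$.
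\end{proof}

\begin{theorem}\label{thm:aut}
For every $\mu\in U$ and $i=1,2$, we have $\Aut(S^i_\mu)=\hG/G_i\cong\Z/3\Z$. The surfaces $S^i_\mu$ are pairwise non-isomorphic, except that $S^2_\mu\cong S^2_{1/\mu}$.
\end{theorem}
\begin{proof}
Consider the automorphism of $A$ given by
$$\rho\colon(x_j,y_j,z_j,t_j)\longmapsto(y_{-j},x_{-j},z_{-j},t_{-j}).$$
Replacing $e_j$ by $e_{-j}$, we see that $\rho(X_\nu)=X_{1/\nu}$. Conjugation by $\rho$ preserves $\hG$, $a$ and $b$, and changes $k$ to $-k$. So it preserves $G_2$, which gives $S^2_\mu\cong S^2_{1/\mu}$. It carries $G_1$ to a subgroup different from both $G_1$ and $G_2$.

Now let $S^i_\mu\to S^{i'}_{\mu'}$ be an isomorphism. We choose $\nu'=\nu$ if $\mu'=\mu$, and $\nu'=1/\nu$ if $\mu'=1/\mu$. By Proposition~\ref{prop:pi}, the isomorphism lifts to $X_\nu/T\to X_{\nu'}/T$. The inclusions of these surfaces in $A/T$ are Albanese maps, so the lift extends to $A/T$. Lemma~\ref{le:normalizer} gives $g=(g',g'')$ with
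$$g(X_\nu)=X_{\nu'},\qquad gG_ig^{-1}=G_{i'}.$$
It suffices to prove that either $\mu'=\mu$ and $g\in\hG$, or $\mu'=1/\mu$ and $g\in\hG\rho$. Note that $\mu\ne1/\mu$ on $U$.

We have $g'(W_\nu)=W_{\nu'}$. By \eqref{eq:hyp}, the permutations of the coordinates in $g'$ fix $z$, and they exchange $x$ and $y$ either in all factors or in none. The restriction of $\OO(X)$ to $W\times\{t\}$ is $M$, so $g'$ preserves $M$. An odd permutation of the factors exchanges $C$ and $C'$, and so does the exchange of $x$ and $y$. By (4), either both occur in $g'$ or neither does.

After replacing $g$ by $g\rho^{-1}$ and $\nu$ by $1/\nu$ if necessary, and composing with a power of $\tau$, we may thus assume that $g'\in\Delta^3$. We must show that $\mu'=\mu$ and $g\in\hG$. On $W_\nu$ we have
$$\frac{s_j}{s_{j+1}}=-\nu\,\frac{z_jx_{j+1}}{z_{j+1}y_j}.$$
Hence $s(g'(w))=(c_0s_0:c_1s_1:c_2s_2)(w)$, for constants $c_j$ with $(c_j/c_{j+1})^3=\mu'/\mu$.

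The map $s\colon W_\nu\to\PP^2$ is onto. So for every $s\in\PP^2$, the map $g''$ takes the points of $E$ on the line $\sum s_jt_j=0$ to points on the line $\sum c_js_jt_j=0$. Applying this to all lines through a given point $t\in E$, we get
$$g''(t)=(t_0/c_0:t_1/c_1:t_2/c_2).$$
This map preserves $E$ only if $c_0^3=c_1^3=c_2^3$. So $\mu'=\mu$, and $g''$ is determined by $g'$.

The stabilizer of $W_\nu$ in $\Delta^3$ is a proper subgroup, so its order is at most $3^5$. The $3^5$ elements of $\hG$ with $k=0$ act faithfully on $B$ and lie in it. So $g'$ comes from an element of $\hG$, and this element equals $g$.
\end{proof}

\begin{corollary}
The bicanonical morphism $S^i_\mu\to\PP^7$ is birational onto its image.
\end{corollary}
\begin{proof}
For a minimal surface of general type with $K^2=7$ and $p_g=0$, the bicanonical map is a morphism of degree $1$ or $2$, by \cite{MP}. If the degree were $2$, there would be a birational involution, and it would be biregular by minimality. This contradicts Theorem~\ref{thm:aut}.
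\end{proof}

\section{Deformations and connected components of the moduli space}
We first bound the number of moduli. Let
$$N=\{(\alpha,\beta)\in\tG\mid a=1,\ \beta=(1,1,1)\}.$$
This group acts trivially on $E$ and $\OO_E(H)$, and its image in $\hG$ lies in both $G_i$.

\begin{lemma}\label{le:sections}
Let $\mu\in U$.
\begin{enumerate}
\item $H^0(W,M)^N$ is spanned by $s_0,s_1,s_2$.
\item $H^0(W,D)^N$ is spanned by $x_0x_1x_2$ and $z_0z_1z_2$.
\item $H^0(W,D-M)^N=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $s\colon W\to\PP^2$ has degree $27$. So the extension of function fields is Galois, with group $\{(\alpha,1)\}\cong R^3$. The space $H^0(W,M)^N$ is spanned by eigenvectors $\sigma$ of this group with characters $a^m$, where $0\le m\le2$. We can write $\sigma=(u_0u_1u_2)^mQ(s)$, with $Q$ a homogeneous rational function of degree $1-3m$. Since $\sigma^3$ is regular, $(F_0F_1F_2)^mQ^3$ is a polynomial by \eqref{eq:u}. As $F_0F_1F_2$ is squarefree and $m\le2$, $Q$ is a polynomial. So $m=0$ and $Q$ is linear.

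(2) The equation \eqref{eq:hyp} is $N$-invariant, and $H^1(B,\OO_B)^N=0$ by \eqref{eq:linear}. So $H^0(B,D)^N\to H^0(W,D)^N$ is onto. A monomial in $H^0(B,D)$ has character $\prod\alpha_j^{n_j}$, with $0\le n_j\le2$ and $\sum n_j\le3$. It is $N$-invariant only if $n_0=n_1=n_2$. This leaves $x_0x_1x_2$, $y_0y_1y_2$ and $z_0z_1z_2$, and the first two are proportional on $W$.

(3) The products of a nonzero invariant section with $s_0,s_1,s_2$ would be three independent elements of $H^0(W,D)^N$. This contradicts (2).
\end{proof}

\begin{proposition}\label{prop:tangent}
For $S=S^i_\mu$ with $\mu\in U$, we have $h^1(S,T_S)\le1$.
\end{proposition}
\begin{proof}
Write $G=G_i$. We have $H^1(S,T_S)=H^1(X,T_X)^G$. By \eqref{eq:rigid},
$$H^1(X,T_A|_X)^G=(V\otimes\overline V^*)^G=0.$$
So $H^1(S,T_S)$ is a quotient of $H^0(X,\mathcal N_{X/A})^G$. The normal bundle fits in an exact sequence
$$0\to\OO_X(X)\to\mathcal N_{X/A}\to\OO_X(W\times E)\to0.$$

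The $G$-invariant sections of $\OO_{W\times E}(X)$ are the sections of $M+H$ fixed by the preimage of $G$ in $\tG$. By Lemma~\ref{le:sections}~(1), they are combinations of the $s_jt_l$. Every $\beta\in R^3$ occurs in an element of $G$ with $k=0$, so only the $s_jt_j$ appear. The elements with $k\ne0$ permute these cyclically. Thus the only invariant sections are the multiples of \eqref{eq:X}. Since $H^1(\OO_{W\times E})^G=0$, we get $H^0(\OO_X(X))^G=0$.

The equation \eqref{eq:hyp} has character $a$. So $H^0(\OO_X(W\times E))^G$ is the part of $H^0(X,D)$ with character $a$, and it lies in $H^0(X,D)^N$. By Lemma~\ref{le:sections}~(3), the space
$$H^1(W\times E,D-M-H)=H^0(W,D-M)\otimes H^1(E,-H)$$
has no $N$-invariants. Hence $H^0(X,D)^N$ is spanned by $x_0x_1x_2$ and $z_0z_1z_2$. Their characters $a$ and $b$ are distinct on $G$. So $H^0(\OO_X(W\times E))^G$ has dimension $1$.
\end{proof}

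Next we look at the excluded values of $\mu$.

\begin{lemma}\label{le:bad}
If $\mu\in\C^*\setminus U$, then neither $G_1$ nor $G_2$ acts freely on $X_\nu$.
\end{lemma}
\begin{proof}
If $\mu^3=1$, then $W$ contains a point $w$ with $z_0=z_1=z_2=0$. The curve $\{w\}\times E$ lies on $X$, and $\varepsilon$ fixes it pointwise.

If $\mu^2=-1$, take $w\in W$ with $z_0=y_1=x_2=0$, and take $\alpha=(1,1,\zeta)$. If $\mu=-1$, take $w\in W$ with $y_0=x_1=y_2=0$, and take $\alpha=(\omega,\zeta,1)$. In both cases let $\beta=(\omega,1,1)$, and choose $\zeta\in R$ so that $(\alpha,\beta)\in G_i$. The point $w$ is as in case (ii), respectively (iii), of the proof of Lemma~\ref{le:fixed}. So $s_0=0$ and $s_1^3=s_2^3\ne0$ at $w$. Therefore $(w,(0:s_2:-s_1))$ lies on $X$, and it is fixed by $(\alpha,\beta)$.
\end{proof}

Let $\MM$ be the Gieseker moduli space of canonical models of surfaces of general type with $K^2=7$ and $\chi=1$. Let $\MM_i\subset\MM$ be the set of the classes of the surfaces $S^i_\mu$, $\mu\in U$.

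\begin{theorem}\label{thm:moduli}
$\MM_1$ and $\MM_2$ are distinct connected components of $\MM$. The functions $\mu$ and $\mu+\mu^{-1}$ give isomorphisms of complex spaces
$$\MM_1\cong\C\setminus\{0,\ \pm1,\ \pm\sqrt{-1},\ \omega,\ \omega^2\},\qquad\MM_2\cong\C\setminus\{0,\ -1,\ \pm2\}.$$
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:tangent}, the Kuranishi space of $S^i_\mu$ is an analytic subspace of a disc. By Theorem~\ref{thm:aut}, nearby values of $\mu$ give pairwise non-isomorphic surfaces. So the Kuranishi space is a disc, and $\mu$ is a coordinate on it. The group $\Aut(S^i_\mu)$ acts on all fibers of the family, so it acts trivially on the disc. As the canonical divisor is ample, the disc is a neighborhood of $[S^i_\mu]$ in $\MM$. Together with Theorem~\ref{thm:aut}, this shows that the $\MM_i$ are open, disjoint and of the stated form. It remains to show that they are closed.

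\medskip\noindent\emph{Step 1: a limit surface maps to $A$.}
Let $S_0$ be a minimal surface whose canonical model lies in the closure of $\MM_i$. Let $\mathcal S\to(\Theta,0)$ be its Kuranishi family, restricted to a reduced contractible base. The image of each neighborhood of $0$ is a neighborhood in $\MM$ (cf.~\cite{BW}). So there are points $p_n\to0$ in $\Theta$ with $\mathcal S_{p_n}\cong S^i_{\mu_n}$. Write $\mu_n=\nu_n^3$.

The cover $X_{\nu_1}\to\mathcal S_{p_1}$ extends to an \'etale $G_i$-cover $\mathcal X\to\mathcal S$. The subspaces
$$H^{1,0}(\mathcal X_p)\subset H^1(\mathcal X_p,\C)=V^*\oplus\overline V^*$$
are $G_i$-submodules which vary continuously with $p$. By \eqref{eq:rigid}, they all equal $V^*$. So the Albanese variety of every $\mathcal X_p$ is $A$.

Integrate from a section of $\mathcal X\to\Theta$. This gives Albanese maps $f_p\colon\mathcal X_p\to A$, continuous in $p$, which we normalize so that $f_{p_1}$ is the inclusion of $X_{\nu_1}$. The action of $G_i$ on $A$ induced by $f_p$ differs from the given one by a cocycle with values in $A$. This cocycle is continuous in $p$ and zero at $p_1$, so it lifts to a cocycle with values in $V$. By averaging over $G_i$, it is the coboundary of a vector which is continuous in $p$. After a translation, we may therefore assume that all $f_p$ are equivariant for the given action.

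As in the proof of Theorem~\ref{thm:aut}, the isomorphism $\mathcal S_{p_n}\cong S^i_{\mu_n}$ induces an automorphism of $A/T$ normalizing $G_i/T$. By Lemma~\ref{le:normalizer} it has a lift $g_n$, in a fixed finite set, such that $g_nf_{p_n}$ maps $\mathcal X_{p_n}$ isomorphically onto $X_{\nu_n}$. Pass to a subsequence on which $g_n$ is constant, and compose all $f_p$ with it. We may then assume that $f_{p_n}(\mathcal X_{p_n})=X_{\nu_n}$ and that $\nu_n\to\nu\in\PP^1$. The maps remain equivariant, up to an automorphism of $G_i$.

\medskip\noindent\emph{Step 2: $\nu\ne0,\infty$, and $f_0$ is birational onto $X_\nu$.}
If $\nu=0$ or $\infty$, then by \eqref{eq:hyp} some $y_j$ or $x_j$ vanishes on the irreducible set $f_0(\mathcal X_0)$. So $f_0^*H_j$ is trivial. This is impossible, because $f_p^*H_j\cdot f_p^*D$ does not depend on $p$ and is positive at $p_n$.

The union of the surfaces $X_\nu$ is defined by four equations in the sevenfold $P\times E\times\C^*$, and its fibers over $\C^*$ have dimension $2$. So its projection to $\C^*$ is open, and every point of $X_\nu$ is a limit of points of the $X_{\nu_n}$. By properness, $f_0(\mathcal X_0)=X_\nu$ as sets. In particular $X_\nu$ is irreducible.

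The closure of the image of $s\colon W_\nu\dashrightarrow\PP^2$ is $\PP^2$ if $\mu^3\ne1$, and is the cubic $F_0=0$ if $\mu^3=1$. In neither case does it lie in the dual curve of $E$, which is an irreducible sextic. So the general fiber of $X_\nu\to W_\nu$ consists of three distinct points. Thus $X_\nu$ is generically reduced and, being Gorenstein, reduced. Its degree with respect to $D+H$ equals that of $X_{\nu_n}$, which is $(f_0^*(D+H))^2$. Hence $f_0$ is birational.

\medskip\noindent\emph{Step 3: $\mu=\nu^3$ lies in $U$.}
Put $L=f_0^*K_{X_\nu}$ and $K=K_{\mathcal X_0}$. Both are nef, and $L^2=K^2=7\cdot3^5$ by \eqref{eq:invariants}. Factor $f_0$ through the normalization of $X_\nu$. Then $K$ is numerically equivalent to $L-Z$, where $Z$ is the sum of the numerical pullback of the conductor and an exceptional $\mathbb Q$-divisor. Both summands are effective, the second because $K$ is nef.

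Now $Z(L+K)=L^2-K^2=0$. So $ZL=ZK=0$ and $Z^2=0$, and the Hodge index theorem gives $Z=0$. Thus $X_\nu$ is normal and $f_0$ is crepant. Since $K_{X_\nu}$ is ample, $X_\nu$ is the canonical model of $\mathcal X_0$. Each fiber of $f_0$ is then a point or a tree of rational curves, and any automorphism of such a fiber has a fixed point. As $G_i$ acts freely on $\mathcal X_0$, it acts freely on $X_\nu$. By Lemma~\ref{le:bad}, $\mu\in U$. So $\mathcal X_0\cong X_\nu$ and $S_0\cong S^i_\mu$.
\end{proof}

\section{Remarks on related questions}
Our surfaces are cyclic triple covers of rational surfaces. Indeed, the quotient of $X$ by $\{(\alpha,1)\}$ is birational to the surface $\sum s_jt_j=0$ in $\PP^2\times E$, which is a $\PP^1$-bundle over $E$. So the surface $S^i_\mu/\Aut(S^i_\mu)=X/\hG$ is uniruled. It is also regular, and hence rational.

Bloch's conjecture is proved in \cite{Chen} by means of the quotients by three involutions. That argument is not available here, and we give no other. The conjecture has been announced for all complex surfaces with $p_g=0$ in the preprint \cite{OAI}, which would cover our surfaces. Nothing above depends on it.

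Finally, we have not found a minimal surface of general type with $K^2=7$ and $p_g=0$ whose automorphism group is trivial. By Theorem~\ref{thm:moduli}, such a surface cannot be obtained by deforming the ones constructed here.

\end{document}
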